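\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{sectsty}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\operatorname{pv}}
\newcommand{\drift}{\operatorname{drift}}
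\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\large\bf STRONG SOLUTIONS OF STOCHASTIC EVOLUTIONS ON LAGUERRE--P\'OLYA FUNCTIONS FOR ALL $\beta>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove strong existence and pathwise uniqueness, for every $\beta>0$ and every initial state, for a family of stochastic equations on Laguerre--P\'olya functions. At $\beta=2$ the family contains the three evolutions for which Assiotis and Li proved uniqueness in law. Uniqueness holds even among real formal power series, and an initial series with positive radius of convergence admits a solution exactly when it is a Laguerre--P\'olya function. In the Hua--Pickrell case the zeros are rigid at all positive times and solve a closed principal-value system, which proves a conjecture of Assiotis and Mirsajjadi. The proof uses an $\ell^1$ contraction in place of duality.
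\end{abstract}

\section{Introduction}

\subsection{Setting and motivation}

The rescaled characteristic polynomials of several matrix diffusions converge to random evolutions of entire functions with real zeros. Assiotis and Mirsajjadi \cite{AM} established this for Brownian motion on $\mathrm{GL}_N(\C)$, for the Rider--Valk\'o diffusion and for the Hua--Pickrell diffusion, and found a closed stochastic equation for each limit. It is important to keep the whole function, because the infinite system of stochastic differential equations (ISDE) for the zeros can have several solutions from one initial configuration \cite{AM24}. Assiotis and Li \cite{AL} then proved, by duality with finite-dimensional diffusions, that each of the three equations determines the law of its solution. These results concern weak solutions with Dyson index $\beta=2$. In \cite{AL} the equations are also written with a cylindrical Brownian noise, and the authors ask for a method that depends less on integrability.

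Here we show that the solution is a function of that noise, for every $\beta>0$. The Hua--Pickrell case is the most delicate, since its zeros lie on both sides of the origin and their reciprocals are not summable. Even at $\beta=2$, it was left as an assumption in \cite{AM} that these zeros stay finite and distinct, and their closed ISDE was left as a conjecture.

Strong solutions of other ISDEs with logarithmic interaction were obtained by Osada and Tanemura \cite{OT}, and by Tsai \cite{Tsai}, who treats the bulk Dyson model for $\beta\ge1$ by monotonicity. Closest in spirit to our approach is the work of Huang and Zhang \cite{HZ}. They characterise the law of the Airy$_\beta$ line ensemble, for all $\beta>0$, through the poles of an evolving Nevanlinna function with prescribed asymptotics. For the $\mathrm{GL}_N(\C)$ limit at $\beta=2$, Mirsajjadi \cite{Mir} obtains determinantal formulas and weak ISDE solutions from every initial state.

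\subsection{Main results}

Let $\mathscr E$ be the set of normalised Laguerre--P\'olya functions
\[
 g(z)=\ee^{-\gamma z-qz^2/2}\prod_{j\in\Z\setminus\{0\}}\ee^{y_jz}(1-y_jz),
 \qquad \gamma\in\R,\quad q\ge0,\quad \sum_jy_j^2<\infty,
\]
with the locally uniform topology. We call the reciprocal zeros $y_j$ \emph{particles}. They are padded with zeros and labelled so that
\[
 y_1\ge y_2\ge\cdots\ge0\ge\cdots\ge y_{-2}\ge y_{-1}.
\]
The positive class $\mathscr E_+$ is the closed subset on which $q=0$, $y_{-1}=0$ and $\gamma\ge\sum_jy_j$.

Fix $\beta>0$, $a,b\in\R$ and $c\ge0$, and put $\alpha=2/\beta$. Define
\begin{align*}
 \mathcal Lg(z)&=-z^2g''(z)-2azg'(z)-(2bz+cz^2)g(z),\\
 \mathcal Q_g(z,w)&=\frac{zw}{z-w}\bigl(g(z)g'(w)-g(w)g'(z)\bigr).
\end{align*}
With independent standard Brownian motions $(B_j)_{j\in\Z}$, we study
\begin{equation}\label{eq:main}
 \dd\Phi_t(z)=\mathcal L\Phi_t(z)\,\dd t-\sqrt{2\alpha}\,z\Phi_t(z)
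 \Bigl(\sqrt{q_t}\,\dd B_0+\sum_{j\ne0}\frac{y_j(t)}{1-y_j(t)z}\,\dd B_j\Bigr),
\end{equation}
where $\gamma_t,q_t,y_j(t)$ denote the coordinates of $\Phi_t$.

\begin{defn}
A \emph{solution} is an adapted process with paths in $C(\R_+;\mathscr E)$ which satisfies \eqref{eq:main} for every $z\in\C$. The $B_j$ are Brownian motions for the underlying filtration $(\mathscr F_t)$, which satisfies the usual conditions.

A \emph{formal solution} is a formal power series $\Phi_t=1+\sum_{k\ge1}\phi_k(t)z^k$ with real, continuous, adapted coefficients, such that the processes
\[
 M_k(t)=\phi_k(t)-\phi_k(0)-\int_0^t[z^k]\mathcal L\Phi_s\,\dd s
\]
are local martingales with $\dd[M_k,M_l]=2\alpha\,[z^kw^l]\mathcal Q_{\Phi_t}\,\dd t$.
\end{defn}

For $\beta=2$ and $c=1$, equation \eqref{eq:main} is the Hua--Pickrell equation of \cite{AL}, with the Brownian motions renumbered. For $\beta=2$ and $(a,b,c)=(-\theta/2,\kappa/2,0)$, the equation for $\Phi_{t/2}$ on $\mathscr E_+$ is their positive equation with parameters $(\theta,\kappa)$. Our main result therefore contains \cite[Theorem~1.2]{AL}.

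\begin{thm}\label{thm:main}
Let $\beta>0$, $a,b\in\R$ and $c\ge0$.
\begin{enumerate}
\item Two solutions with the same Brownian motions and the same initial state are indistinguishable.
\item From every $g\in\mathscr E$ there is a solution adapted to the augmented filtration of $(B_j)_{j\in\Z}$. Uniqueness in law holds, and the solutions form a Feller diffusion on $\mathscr E$.
\item If $c=0$, $b\ge0$ and $g\in\mathscr E_+$, the solution stays in $\mathscr E_+$.
\end{enumerate}
\end{thm}

The solution is also the scaling limit of the $\beta$-versions of the finite particle systems; see Corollary~\ref{cor:limit}. The next theorem shows that the state space need not be assumed: the equation forces it.

\begin{thm}\label{thm:formal}
Let $g=1+\sum_{k\ge1}g_kz^k$ be a real series with positive radius of convergence. A formal solution from $g$ exists if and only if $g\in\mathscr E$. In that case every formal solution from $g$ has paths in $C(\R_+;\mathscr E)$ and has the law given by Theorem~\ref{thm:main}. The condition $c\ge0$ cannot be dropped: for $c<0$ there is no formal solution from $g=1$.
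\end{thm}

We also describe the zeros. Write $\pv$ for the limit, as $h\downarrow0$, of a sum or product over $|y_j|>h$, or of an integral over $|x|>h$.

\begin{thm}\label{thm:zeros}
For a solution with any initial law, the following hold almost surely.
\begin{enumerate}
\item For all $t>0$ we have $q_t=0$ and $\gamma_t=\pv\sum_jy_j(t)$. Thus $\Phi_t(z)=\pv\prod_j(1-y_j(t)z)$.
\item If $\beta\ge1$, the zeros of $\Phi_t$ are simple for all $t>0$.
\item If $c>0$, then $y_j(t)\ne0$ for all $j$ and all $t>0$, and for $0<s<T$,
\begin{equation}\label{eq:rigid}
 \sup_{s\le t\le T}\ \sup_{j\ne0}\ \frac{|y_j(t)^{-1}-\pi j/\sqrt c|}{\log(2+|j|)}<\infty.
\end{equation}
Moreover, on $(0,\infty)$, and on $[0,\infty)$ if $y_i(0)\ne0$,
\begin{equation}\label{eq:isde}
 \dd y_i=\sqrt{2\alpha}\,y_i\,\dd B_i-2ay_i\,\dd t+2\pv\sum_{j\ne i}\frac{y_iy_j}{y_i-y_j}\,\dd t.
\end{equation}
\end{enumerate}
\end{thm}

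\begin{cor}
The stationary Hua--Pickrell particles solve \eqref{eq:isde} with $\alpha=1$, as conjectured in \cite[Conjecture~1.9]{AM}. The requirement in \cite[Assumption~1.7]{AM}, that all zeros $1/y_j$ be finite and distinct, holds at all positive times from every initial state.
\end{cor}

\begin{proof}
Take $\beta=2$ and $c=1$ in Theorem~\ref{thm:zeros}. In the stationary case no $y_i(0)$ vanishes, because $\Phi_0$ and $\Phi_1$ have the same law.
\end{proof}

\begin{rmk}
The parameter $b$ appears in neither \eqref{eq:rigid} nor \eqref{eq:isde}. It does affect $\E[\gamma_t]$, by \eqref{eq:gamma} below, and $\gamma_t$ is a function of the zeros. Hence the closed ISDE is not unique in law, even among solutions satisfying \eqref{eq:rigid}.
\end{rmk}

\subsection{On the proof}

The interaction in \eqref{eq:isde} preserves the coordinatewise order of configurations and formally conserves $\sum_jy_j$. By the principle of Crandall and Tartar \cite{CT}, one expects a contraction for
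\[
 D_t=\sum_j|y_j(t)-\tilde y_j(t)|
\]
when two solutions share their noise. There are two obstacles, both at the accumulation point $y=0$. The sum need not be finite, and discrepancy might enter through that point, as it does when $b$ is changed.

For the first, we follow $\log(\Phi_t/\tilde\Phi_t)$ along a flow of characteristics built from both solutions. The use of characteristics is borrowed from the study of Dyson Brownian motion, see \cite{HL,HZ}. An area integral over starting points gives a logarithmic bound with no condition on the initial state.

For the second, we merge the particles of size less than $\eps$ into one coordinate, whose equation is supplied by $\gamma$. The flux across the scale $\eps$ is then bounded by the smaller of the positive and negative discrepancies at that scale. When $c>0$, the interaction dissipates the same quantity at every dyadic scale. A hole-filling argument then shows that the flux vanishes along a sequence of scales.

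Theorem~\ref{thm:formal} comes from a smoothing estimate for the second moments of the Taylor coefficients. It is analogous to the result of Konarovskyi, Lehmann and von Renesse \cite{KLR} that the Dean--Kawasaki equation can be solved only from atomic data.

\section{State space and particle equations}

\subsection{Preliminaries}\label{sec:prelim}

The letter $C$ denotes deterministic constants and $K$ denotes almost surely finite random constants. Both may depend on the parameters and on a fixed time interval. We write $f[x,y]$ and $f[x,x,y]$ for divided differences, and $\drift(X)$ for the time density of the finite-variation part of $X$.

For $g=\sum_k\phi_kz^k\in\mathscr E$ put
\[
 \nu_g=q\delta_0+\sum_jy_j^2\delta_{y_j},\qquad
 R(g)=\gamma^2+\nu_g(\R)=2\phi_1^2-2\phi_2.
\]
The space $\mathscr E$ is Polish, the functions $y_j,\gamma,R$ are continuous, and the sets $\{R\le L\}$ are compact. The polynomials in $\mathscr E$ are dense in $\mathscr E$, and likewise for $\mathscr E_+$. See \cite{A22} and \cite[Section~2.1]{AL}. In particular, on $\{R\le L\}$ convergence is equivalent to convergence of the coefficients. Since $|(1-u)\ee^u|\le\ee^{|u|^2/2}$,
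\begin{equation}\label{eq:growth}
 |g(z)|\le\exp\bigl(\sqrt R\,|z|+R|z|^2/2\bigr),\qquad |\phi_k|\le C_kR^{k/2}.
\end{equation}
For any series with $\phi_0=1$, setting $\phi_{-1}=\phi_{-2}=0$, direct expansion gives
\begin{equation}\label{eq:coeff}
\begin{aligned}
 {}[z^k]\mathcal Lg&=-k(k-1+2a)\phi_k-2b\phi_{k-1}-c\phi_{k-2},\\
 [z^kw^l]\mathcal Q_g&=l\phi_k\phi_l-\sum_{r=1}^l(k-l+2r)\phi_{k+r}\phi_{l-r}\qquad(k\ge l).
\end{aligned}
\end{equation}

After stopping $R(\Phi_t)$, the bound \eqref{eq:growth} and stochastic Fubini allow us to apply Cauchy integrals to \eqref{eq:main}; compare \cite[Lemma~2.3]{AL}. In particular,
\begin{equation}\label{eq:gamma}
 \dd\gamma=2(b-a\gamma)\,\dd t+\sqrt{2\alpha}\Bigl(\sqrt q\,\dd B_0+\sum_jy_j\,\dd B_j\Bigr).
\end{equation}
On $\mathscr E$ we have
\[
 \mathcal Q_g(z,w)=zw\,g(z)g(w)\int\frac{\nu_g(\dd y)}{(1-yz)(1-yw)},
\]
so every solution is a formal solution. Conversely, a formal solution with paths in $C(\R_+;\mathscr E)$ solves \eqref{eq:main} on an extension of the probability space. Indeed, a continuous Hilbert-space local martingale with covariance density $\Sigma\Sigma^*$ is, on an extension, the integral of $\Sigma$ against a cylindrical Brownian motion \cite[Theorem~2]{Ond}. We apply this to $(M_k)_{k\ge1}\in\ell^2$.

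We also use Dyson Brownian motion,
\begin{equation}\label{eq:dbm}
 \dd u_i=\sqrt{2\alpha}\,\dd B_i+\sum_{j\ne i}\frac{2\,\dd t}{u_i-u_j},\qquad 1\le i\le n.
\end{equation}
For every $\beta>0$ and every ordered starting point it has a pathwise unique ordered strong solution, with interaction terms integrable in time \cite{CL}. For $\beta\ge1$ there are no collisions at positive times \cite[Proposition~4.3.5]{AGZ}.

\subsection{The logarithm and the counting function}

For $w$ in the upper half-plane $\HH$ define, with principal logarithms,
\begin{align*}
 \ell_g(w)&=\log g(1/w)=-\frac\gamma w-\frac q{2w^2}+\sum_j\Bigl(\log\Bigl(1-\frac{y_j}w\Bigr)+\frac{y_j}w\Bigr),\\
 m_g(w)&=w^2\ell_g'(w)=\gamma+\int\frac{\nu_g(\dd y)}{w-y}.
\end{align*}
Both are jointly continuous in $(g,w)$. We write $\ell_t,m_t$ when $g=\Phi_t$. For $z=1/w$ we have $g'(z)/g(z)=-m_g(w)$ and $z^2g''(z)/g(z)=m_g(w)^2/w^2+m_g'(w)$. It\^o's formula therefore gives
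\begin{equation}\label{eq:log}
\begin{aligned}
 \dd\ell_t(w)&=\Bigl((\alpha-1)m_t'-\frac{m_t^2-2awm_t+2bw+c}{w^2}\Bigr)\dd t+\dd M_t(w),\\
 \dd M_t(w)&=-\sqrt{2\alpha}\Bigl(\frac{\sqrt q}w\,\dd B_0+\sum_j\frac{y_j}{w-y_j}\,\dd B_j\Bigr).
\end{aligned}
\end{equation}
The same holds in the lower half-plane. Increments of $\ell_t$ extend holomorphically across a real interval while it avoids $0$ and the particles, and \eqref{eq:log} remains valid there. Note that
\begin{equation}\label{eq:ward}
 |m_t'(w)|\le\int\frac{\nu_t(\dd y)}{|w-y|^2}=-\frac{\Im m_t(w)}{\Im w}
 =\frac1{2\alpha}\frac{\dd[M(w),\overline{M(w)}]_t}{\dd t}.
\end{equation}

Define the signed counting function by
\[
 n_g(x)=\#\{j:y_j>x\}\quad(x>0),\qquad n_g(x)=-\#\{j:y_j<x\}\quad(x<0).
\]
It can be recovered from $\ell_g$ at a polynomially small height.

\begin{lem}\label{lem:boundary}
For $g\in\mathscr E$ and $0<\eps\le1$,
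\[
 \int_{\eps\le|x|\le1}\bigl|\pi n_g(x)-\Im\ell_g(x+\ii\eps^8)\bigr|\,\dd x\le C(1+R(g))\eps^2.
\]
\end{lem}

\begin{proof}
Away from $0$ and the particles, $\Im\ell_g(x+\ii0)=\pi n_g(x)$. For $|x|\ge\eps$,
\[
 |\ell_g'(x+\ii\eta)|\le\eps^{-2}\Bigl(|\gamma|+\eta^{-1/2}\int|x-y|^{-1/2}\,\nu_g(\dd y)\Bigr).
\]
Integrate over $\eps\le|x|\le1$ and $0<\eta<\eps^8$.
\end{proof}

\subsection{Particle equations}

Call $g$ \emph{simple} if its nonzero particles are distinct. For simple $g$ and $y_i\ne0$ put
\begin{equation}\label{eq:V}
 V_i(g)=-2ay_i+2\Bigl(\gamma-y_i+\frac q{y_i}+\sum_{j\ne i}\frac{y_j^2}{y_i-y_j}\Bigr).
\end{equation}
As in \cite{HZ,AM}, we extract particles by contour integration. A convexity argument then shows that collisions contribute no local time.

\begin{prop}\label{prop:particles}
Let $\Phi$ be a solution. Almost surely, $\Phi_t$ is simple for almost every $t$, and for every $t>0$ if $\beta\ge1$. If $f\in C^2(\R)$ vanishes near $0$, then
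\begin{equation}\label{eq:particle}
 \dd f(y_i)=\sqrt{2\alpha}\,y_if'(y_i)\,\dd B_i+\bigl(f'(y_i)V_i+\alpha y_i^2f''(y_i)\bigr)\dd t.
\end{equation}
The drift is locally integrable, and is read as zero when $y_i=0$.
\end{prop}

\begin{proof}
We treat positive labels; negative ones are handled in the same way. Fix rationals $t_0\ge0$, $x>0$ and integers $n,L\ge1$, and work on the event $y_n(t_0)>x>y_{n+1}(t_0)$. Let $\tau$ be the first time after $t_0$ at which $R\ge L$ or a particle is within $1/L$ of $x$, capped at $t_0+1$. On $[t_0,\tau)$ a fixed circle through $x$ encloses exactly $y_1,\dots,y_n$, and
\[
 m^\circ(w)=m(w)-\sum_{j=1}^n\frac{wy_j}{w-y_j}
\]
is holomorphic and bounded inside it. For entire $\varphi$, the increment of $\sum_{j=1}^n\varphi(y_j)$ is $-(2\pi\ii)^{-1}\oint\varphi'\,(\ell_t-\ell_{t_0})\,\dd w$. Taking residues in \eqref{eq:log} shows that $G=\sum_{j=1}^n\varphi(y_j)$ satisfies
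\begin{equation}\label{eq:sym}
\begin{aligned}
 \dd G={}&\sqrt{2\alpha}\sum_iy_i\partial_iG\,\dd B_i+2\sum_i\bigl(m^\circ(y_i)-ay_i\bigr)\partial_iG\,\dd t\\
 &+\Bigl(\alpha\sum_iy_i^2\partial_{ii}G+\sum_{i\ne j}y_iy_j\frac{\partial_iG-\partial_jG}{y_i-y_j}\Bigr)\dd t.
\end{aligned}
\end{equation}
Here the indices run from $1$ to $n$, and the quotients are extended by continuity. By It\^o's formula, \eqref{eq:sym} also holds for smooth functions of finitely many such sums.

Fix $1\le k<n$. By Newton's identities we may take
\[
 G_\lambda=\lambda^{-1}\log\sum_{I\subset\{1,\dots,n\},\,|I|=k}\exp\Bigl(\lambda\sum_{i\in I}y_i\Bigr),\qquad\lambda\ge1,
\]
which tends uniformly to $y_1+\dots+y_k$ as $\lambda\to\infty$. Give each $I$ a probability proportional to its summand. Let $P_i$ be the probability that $i\in I$, and $P_{ij}$ the probability that $I$ contains exactly one of $i,j$. Then
\begin{gather*}
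 \partial_iG_\lambda=P_i,\qquad \partial_{ii}G_\lambda=\lambda P_i(1-P_i),\\
 \frac{P_i-P_j}{y_i-y_j}=P_{ij}\frac{\tanh(\lambda(y_i-y_j)/2)}{y_i-y_j}.
\end{gather*}
So all terms on the second line of \eqref{eq:sym} are nonnegative, while $G_\lambda$ and the coefficients on the first line are bounded uniformly in $\lambda$. Put $\Delta=y_k-y_{k+1}$. The set $\{1,\dots,k\}$ has maximal probability, so $P_{k,k+1}\ge2^{-n}$. Taking expectations and using monotone convergence gives
\[
 \E\int_{t_0}^\tau\Delta^{-1}\,\dd t<\infty,\qquad\text{with }1/0=\infty.
\]

The probability that $I\ne\{1,\dots,k\}$ is at most $2^n\ee^{-\lambda\Delta}$. When $\Delta>0$, the quotients with $i\le k<j$ are at most $1/\Delta$ and tend to $1/(y_i-y_j)$. The quotients with $i,j\le k$ or $i,j>k$, and the second derivatives, are at most $2^n\lambda\ee^{-\lambda\Delta}\le2^n/\Delta$ and tend to zero. Dominated convergence in \eqref{eq:sym} yields
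\[
 \dd\sum_{i=1}^ky_i=\sum_{i=1}^k\bigl(\sqrt{2\alpha}\,y_i\,\dd B_i+V_i\,\dd t\bigr)\quad\text{on }[t_0,\tau].
\]
For $k=n$ this is \eqref{eq:sym} itself. Subtraction gives the equation of each $y_i$.

In particular, $u_i=\log y_i$ solves \eqref{eq:dbm} on $[t_0,\tau]$ with an additional bounded drift, because $2y_j/(y_i-y_j)=2/(u_i-u_j)+O(1)$. By Girsanov's theorem there are no collisions in $(t_0,\tau)$ if $\beta\ge1$.

The countably many intervals $(t_0,\tau)$ and $[0,\tau)$ with $n\ge i$ form a relatively open cover of $\{t\ge0:y_i(t)>0\}$. This gives the statements on simplicity. Finitely many of them cover the compact set $\{t\le T:y_i(t)\in\operatorname{supp}f\}$, so the drift in \eqref{eq:particle} is integrable. The difference between the two sides of \eqref{eq:particle}, in integrated form, is locally constant in time and hence zero.
\end{proof}

\section{Characteristics and rigidity}

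\subsection{A logarithmic estimate}

Put $\Lambda(\eta)=\log(2+1/\eta)$. The next estimate compares a solution with a second solution, or with a fixed profile.

\begin{prop}\label{prop:apriori}
Let $\Phi$ be a solution and $0<s<T$. Almost surely, the following hold for all $w\in\HH$ with $|w|\le2$, where $\eta=\Im w$.
\begin{enumerate}
\item If $\tilde\Phi$ is a solution with the same noise and initial state, then $|\ell_t(w)-\tilde\ell_t(w)|\le K\Lambda(\eta)$ for $0\le t\le T$.
\item If $c>0$, then $|\ell_t(w)-\ii\sqrt c/w|\le K\Lambda(\eta)$ for $s\le t\le T$.
\item If $c=0$, then $|\ell_t(w)|\le K\eta^{-1/2}$ for $s\le t\le T$.
\end{enumerate}
\end{prop}

\begin{proof}
In the three cases respectively, let $(\hat\ell,\hat m)$ be
\[
 (\tilde\ell_t,\tilde m_t),\qquad \bigl(\ii\sqrt c/w,\,-\ii\sqrt c\bigr),\qquad
 \bigl(2\ii\sqrt{-\ii w}/w,\,-\ii\sqrt{-\ii w}\bigr).
\]
In each case $\hat m=w^2\hat\ell'$ and $\Im\hat m\le0$. Put
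\[
 F=\ell-\hat\ell,\qquad v=m+\hat m,\qquad \rho=-\frac{\Im v}{\Im w}.
\]
Let $r=0$ in case (i), and $r=-(\hat m^2-2aw\hat m+2bw+c)/w^2$ otherwise. By \eqref{eq:log} and \eqref{eq:ward},
\[
 \dd F_t=\bigl(-(v_t-2aw)F_t'+r+e_t\bigr)\dd t+\dd M^F_t,
\]
where $|e_t|\le|\alpha-1|\rho_t$ and $\dd[M^F,\overline{M^F}]\le4\alpha\rho_t\,\dd t$. The Schwarz--Pick lemma gives $|v'|\le\rho$.

\emph{Forward characteristics.} For $\zeta\in\HH$ solve
\[
 \dot w_t=v_t(w_t)-2aw_t,\qquad w_0=\zeta,
\]
up to its lifetime $\tau_\zeta$ in $\HH$. This process is adapted. With $\eta_t=\Im w_t$ and $t\le T$,
\begin{equation}\label{eq:flow}
 \int_0^t\rho_u(w_u)\,\dd u=\log\frac{\eta_0}{\eta_t}-2at,\qquad
 |\partial_\zeta w_t|\le C\frac{\eta_0}{\eta_t}.
\end{equation}
Define pathwise
\[
 H_t(\zeta)=F_t(w_t)-F_0(\zeta)-\int_0^tr(w_u)\,\dd u,
\]
a holomorphic function of $\zeta$ on $\{\tau_\zeta>t\}$. While $w_t$ stays well inside a fixed circle, we can write $F_t(w_t)$ as a Cauchy integral and apply the product rule. The transport term cancels, leaving $\dd H_t=e_t(w_t)\,\dd t+(\dd M_t^F)(w_t)$.

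Let $p=|\alpha-1|+4\alpha$ and $\sigma\in\{\pm1,\pm\ii\}$. The square of
\[
 S_t^\sigma(\zeta)=\exp\Bigl(\Re(\sigma H_t(\zeta))-p\int_0^t\rho_u(w_u)\,\dd u\Bigr)
\]
is a nonnegative local supermartingale on $[0,\tau_\zeta)$ started from $1$. Hence $\mathbb P(\sup_tS_t^\sigma>x)\le x^{-2}$, and $S(\zeta)=\sum_\sigma\sup_{t<\tau_\zeta}S_t^\sigma(\zeta)$ has expectation at most $8$. By Fubini, $S$ is almost surely integrable for area measure on every bounded subset of $\HH$. We fix such an outcome, and the rest of the proof is pathwise.

\emph{Backward characteristics.} Given $t\le T$ and $w\in\HH$ with $|w|\le3$, solve the same equation backwards from $w_t=w$. The function $\ee^{2au}\eta_u$ is nonincreasing in $u$. The measures $\nu_u$ have uniformly bounded masses and supports, so $|v_u(w')|\le K|w'|$ for $|w'|\ge K$. The trajectory therefore exists on $[0,t]$ and satisfies $|w_u|\le K$, after enlarging $K$. Its initial point $\zeta_t(w)$ is an injective holomorphic function of $w$.

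Let $|w|\le2$, and let $\mathbb D$ be the disc with centre $w$ and radius $\eta/2$. By subharmonicity, \eqref{eq:flow} and a change of variables,
\begin{align*}
 \bigl|\ee^{\sigma H_t(\zeta_t(w))}\bigr|
 &\le\frac4{\pi\eta^2}\int_{\mathbb D}\bigl|\ee^{\sigma H_t(\zeta_t(w'))}\bigr|\,\dd^2w'
 \le K\eta^{-p-2}\int_{\mathbb D}S(\zeta_t(w'))\,\dd^2w'\\
 &\le K\eta^{-p-4}\int_{\zeta\in\HH,\,|\zeta|\le K}S(\zeta)\,\dd^2\zeta.
\end{align*}
Taking logarithms for the four values of $\sigma$ gives, for all $t\le T$ at once,
\begin{equation}\label{eq:transport}
 |F_t(w)|\le K\Lambda(\eta)+|F_0(\zeta_t(w))|+\int_0^t|r(w_u)|\,\dd u.
\end{equation}

In case (i) the last two terms vanish. In the other cases $|r(w_u)|\le K/\eta_u$; put $h_u=\ee^{2au}\eta_u$. In case (ii), $\rho_u(w_u)\ge\sqrt c/\eta_u$, so the integral in \eqref{eq:transport} is at most $K\Lambda(\eta)$ by \eqref{eq:flow}. Also $\dot h_u\le-1/C$. In case (iii), $\Re\sqrt{-\ii w}\ge\sqrt{\Im w}$ gives
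\[
 \sqrt{h_u}\ge\sqrt{h_t}+(t-u)/C,
\]
so the integral is at most $K\eta^{-1/2}$, as is $|\hat\ell(w)|$. In both cases, for $t\ge s$ the points $\zeta_t(w)$ lie in one compact subset of $\HH$, on which $F_0$ is bounded.
\end{proof}

\subsection{The zeros at positive times}

We now transfer these bounds to the real axis.

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Part (ii) is in Proposition~\ref{prop:particles}. All bounds below are uniform in $t\in[s,T]$. Put $n^\circ(x)=n_t(x)-\sqrt c/(\pi x)$. We claim that, for $x\ne0$,
\begin{equation}\label{eq:count}
 |n^\circ(x)|\le K\Lambda(|x|)\quad(c>0),\qquad |n^\circ(x)|\le K|x|^{-1/2}\quad(c=0).
\end{equation}
Since $|n_t(x)|\le R/x^2$, only $|x|\le1/2$ needs proof.

Let $c>0$. Apply Lemma~\ref{lem:boundary} with $\eps=|x|/2$, together with Proposition~\ref{prop:apriori}(ii). The averages of $\pi n_t$ over $[x-x^2,x]$ and $[x,x+x^2]$ are then both within $K\Lambda(|x|)$ of $\sqrt c/x$. Monotonicity of $n_t$ on each half-line gives the claim, and inverting it gives $y_j\ne0$ and \eqref{eq:rigid}. For $c=0$, use Proposition~\ref{prop:apriori}(iii) and
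\[
 2\Re\ell_t(\ii x)=q/x^2+\sum_j\log(1+y_j^2/x^2)\ge\#\{j:|y_j|>x\}\log2,\qquad x>0.
\]

For $h>0$, integration by parts gives
\begin{align*}
 \sum_{|y_j|>h}\log\Bigl(1-\frac{y_j}w\Bigr)={}&-\int_{|x|>h}\frac{n_t(x)}{w-x}\,\dd x\\
 &+n_t(h)\log\Bigl(1-\frac hw\Bigr)-n_t(-h)\log\Bigl(1+\frac hw\Bigr).
\end{align*}
By \eqref{eq:count}, the second line tends to zero as $h\downarrow0$ and the integral converges. Hence $\gamma^\circ=\pv\sum_jy_j$ exists. Since $\pv\int\frac{\dd x}{x(w-x)}=-\ii\pi/w$, we obtain
\[
 \ell_t(w)-\frac{\ii\sqrt c}w=-\frac{\gamma_t-\gamma^\circ}w-\frac{q_t}{2w^2}-\int\frac{n^\circ(x)}{w-x}\,\dd x.
\]
Take $w=\ii\eps$ and let $\eps\downarrow0$. The left side is $o(1/\eps)$ by Proposition~\ref{prop:apriori}. So is the integral, because $n^\circ$ is locally integrable and is $O(1/|x|)$ at infinity. Thus $q_t=0$ and $\gamma_t=\gamma^\circ$, proving (i). The same integration by parts gives
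\begin{equation}\label{eq:trace}
 \gamma_t=\pv\int n_t(x)\,\dd x,\qquad t>0.
\end{equation}

Finally, by (i), $V_i$ is the drift in \eqref{eq:isde}. If $c>0$, then $y_i$ is bounded away from zero on $[s,T]$, and on $[0,T]$ when $y_i(0)\ne0$. So \eqref{eq:isde} follows from \eqref{eq:particle} by localisation.
\end{proof}

\section{Contraction and pathwise uniqueness}

\subsection{A dissipation inequality}

Call $g,\tilde g\in\mathscr E$ \emph{compatible} if, with $d_j=y_j-\tilde y_j$,
\[
 q=\tilde q,\qquad \sum_j|d_j|<\infty,\qquad \gamma-\tilde\gamma=\sum_jd_j.
\]
Put $\xi=n_g-n_{\tilde g}$, and let $I_j$ be the interval between $y_j$ and $\tilde y_j$. Both sequences are ordered, so the positive and negative parts of $\xi$ are
\[
 \xi^\pm=\sum_{j:\,\pm d_j>0}\1_{I_j}\quad\text{almost everywhere}.
\]
In particular $\int|\xi|=\sum_j|d_j|$ and $\int\xi=\sum_jd_j$.

For a smooth function $\chi\ge0$ vanishing near $0$, and simple $g,\tilde g$, define
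\begin{align*}
 U_i(g)&=\chi(y_i)V_i(g)+\alpha y_i^2\chi'(y_i)\qquad(\text{zero if }y_i=0),\\
 A(x)&=(\gamma+\tilde\gamma)\chi'(x)+\int\chi[x,x,y]\,(\nu_g+\nu_{\tilde g})(\dd y)
 +\bigl((\alpha-1)x^2\chi'-2ax\chi\bigr)'(x).
\end{align*}
The last term in \eqref{eq:kato} below measures the cancellation between discrepancies of opposite signs.

\begin{lem}\label{lem:kato}
Let $g,\tilde g$ be simple and compatible. Put $s_i=1$ if $d_i\ge0$ and $s_i=-1$ otherwise. Then
\begin{align}
 \sum_i\bigl(U_i(g)-U_i(\tilde g)\bigr)&=\int A\xi,\label{eq:linear}\\
 \sum_is_i\bigl(U_i(g)-U_i(\tilde g)\bigr)&\le\int A|\xi|-\mathcal I,\label{eq:kato}
\end{align}
where
\[
 \mathcal I=2\sum_i\chi(y_i)\min_\pm\int\frac{y_i^2\,\xi^\pm(x)}{(y_i-x)^2}\,\dd x.
\]
\end{lem}

\begin{proof}
Define a compactly supported distribution by
\[
 T\varphi=\gamma\varphi(0)+\int\varphi[0,y]\,\nu_g(\dd y),
\]
and define $\tilde T$ in the same way from $\tilde g$. Choose $h>0$ with $\chi=0$ on $[-h,h]$, and let $J=\{j:|y_j|\ge h\}$. Then $T=\sum_{j\in J}y_j\delta_{y_j}+T^0$, with $T^0$ supported in $(-h,h)$. For $i\in J$,
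\[
 y_iT^0(\chi[y_i,\cdot])=\chi(y_i)\Bigl(\gamma-\sum_{j\in J}y_j+\int_{|y|<h}\frac{\nu_g(\dd y)}{y_i-y}\Bigr).
\]
Since $(T^0\otimes T^0)(\chi[\cdot,\cdot])=0$, comparison with \eqref{eq:V} gives
\[
 \sum_iU_i(g)=(T\otimes T)(\chi[\cdot,\cdot])+\sum_i\bigl((\alpha-1)y_i^2\chi'(y_i)-2ay_i\chi(y_i)\bigr).
\]
On symmetric kernels, $T\otimes T-\tilde T\otimes\tilde T=(T-\tilde T)\otimes(T+\tilde T)$. Compatibility gives $(T-\tilde T)\varphi=\int\xi(x)(x\varphi(x))'\,\dd x$. Also
\[
 xT(\chi[x,\cdot])=\gamma\chi(x)+\int\bigl(\chi[x,y]-\chi[0,y]\bigr)\nu_g(\dd y),
\]
whose derivative is $\gamma\chi'(x)+\int\chi[x,x,y]\,\nu_g(\dd y)$. This proves \eqref{eq:linear}.

Define states $g^\vee,g^\wedge$, with the same $q$ as $g$, by
\begin{align*}
 y_j^\vee&=\max(y_j,\tilde y_j),&\gamma^\vee&=\gamma+\textstyle\sum_jd_j^-,\\
 y_j^\wedge&=\min(y_j,\tilde y_j),&\gamma^\wedge&=\gamma-\textstyle\sum_jd_j^+.
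\end{align*}
All four states are simple and pairwise compatible. The pair $(g^\vee,g^\wedge)$ has counting difference $|\xi|$. It has the same $\gamma+\tilde\gamma$ and $\nu_g+\nu_{\tilde g}$ as the original pair, hence the same $A$. By \eqref{eq:linear},
\begin{equation}\label{eq:lattice}
 \sum_i\bigl(U_i(g^\vee)-U_i(g^\wedge)\bigr)=\int A|\xi|.
\end{equation}

Suppose now that $g_1,g_2$ are simple and compatible, that each particle of $g_1$ is at least the corresponding particle of $g_2$, and that their $i$th particles both equal $y\ne0$. For $j\ne i$, the two $j$th particles lie strictly on the same side of $y$. Since $\partial_x\bigl(x+x^2/(y-x)\bigr)=y^2/(y-x)^2$,
\begin{equation}\label{eq:monotone}
 U_i(g_1)-U_i(g_2)=2\chi(y)\int\frac{y^2\,(n_{g_1}-n_{g_2})(x)}{(y-x)^2}\,\dd x\ge0.
\end{equation}
For $y=0$ both sides vanish. If $s_i=1$, apply \eqref{eq:monotone} to $(g^\vee,g)$ and $(\tilde g,g^\wedge)$. If $s_i=-1$, apply it to $(g,g^\wedge)$ and $(g^\vee,\tilde g)$. In each case keep the first contribution and discard the second. This gives
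\[
 s_i\bigl(U_i(g)-U_i(\tilde g)\bigr)\le U_i(g^\vee)-U_i(g^\wedge)
 -2\chi(y_i)\int\frac{y_i^2\,\xi^{\mp}(x)}{(y_i-x)^2}\,\dd x
\]
for $s_i=\pm1$. Sum over $i$ and use \eqref{eq:lattice}.
\end{proof}

\subsection{The cutoff}

Fix a smooth even function $0<\psi\le1$ with $\psi=1$ on $[-\frac12,\frac12]$ and $\psi(x)=(1+x^2)^{-1}$ for $|x|\ge1$. From now on
\[
 \psi_\eps(x)=\psi(x/\eps),\qquad \chi=1-\psi_\eps.
\]
The tail of $\psi$ is chosen so that the error made by the cutoff is controlled by $\psi_\eps$ itself.

\begin{lem}\label{lem:cutoff}
Let $v=m_g+m_{\tilde g}$ and $E=A+2a\chi$. Then
\[
 |E(x)|\le C\bigl(1+|v(\ii\eps)|/\eps\bigr)\psi_\eps(x).
\]
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{eq:kernel}
 \Bigl|\varphi[x,x,y]+\frac{y\varphi'(x)}{1+y^2}\Bigr|\le\frac{C}{(1+x^2)(1+y^2)}
\end{equation}
for $\varphi=\psi$. For $\varphi(x)=(\ii-x)^{-1}$, the expression inside the modulus is $-\ii(\ii-x)^{-2}(1+y^2)^{-1}$. Taking imaginary parts covers $\varphi=(1+x^2)^{-1}$. It remains to treat smooth $\varphi$ supported in $[-1,1]$, using
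\[
 \varphi[x,x,y]=\frac{\varphi(y)-\varphi(x)}{(y-x)^2}-\frac{\varphi'(x)}{y-x}.
\]
For $|x|\ge2$ only $\varphi(y)/(y-x)^2$ survives. For $|x|\le2$ and $|y|\ge4$ we have $y/(1+y^2)-1/(y-x)=O(y^{-2})$. The remaining region is compact. This proves \eqref{eq:kernel}.

With $\mu=\nu_g+\nu_{\tilde g}$, the first two terms of $A$ equal
\[
 \Re v(\ii\eps)\,\chi'(x)+\int\Bigl(\chi[x,x,y]+\frac{y\chi'(x)}{\eps^2+y^2}\Bigr)\mu(\dd y).
\]
We have $|\chi'|\le C\psi_\eps/\eps$. By \eqref{eq:kernel} and scaling, the integral is bounded in modulus by
\[
 C\psi_\eps(x)\int\frac{\mu(\dd y)}{\eps^2+y^2}=C\psi_\eps(x)\frac{|\Im v(\ii\eps)|}\eps.
\]
The other terms of $E$ are multiples of $x\chi'$ and $x^2\chi''$, which are $O(\psi_\eps)$.
\end{proof}

\subsection{Removing the cutoff}

The next proposition gives pathwise uniqueness. For $c>0$ it also compares solutions with arbitrary initial states.

\begin{prop}\label{prop:contraction}
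Let $\Phi,\tilde\Phi$ be solutions with the same Brownian motions. Suppose that $\Phi_0=\tilde\Phi_0$ or that $c>0$. Then $D_t=\sum_j|y_j(t)-\tilde y_j(t)|$ is finite for all $t>0$, and
\begin{equation}\label{eq:contraction}
 \E[D_t\mid\mathscr F_s]\le\ee^{-2a(t-s)}D_s,\qquad0<s<t.
\end{equation}
If $\Phi_0=\tilde\Phi_0$, the two solutions are indistinguishable.
\end{prop}

\begin{proof}
\emph{Step 1: a priori bounds.} Fix $0<s<t$, and let $u\in[s,t+1]$. By Proposition~\ref{prop:apriori}(i) or (ii), $|\ell_u-\tilde\ell_u|\le K\Lambda(\eta)$. Lemma~\ref{lem:boundary} then gives $\int_{\eps\le|x|\le2\eps}|\xi_u|\le K\eps\Lambda(\eps)$ for $\eps\le1/2$. Also $\int_{|x|>1}|\xi_u|\le K$. Summing over dyadic scales, we get for $0<\eps\le1$
\begin{equation}\label{eq:xi}
 \int_{-\eps}^\eps|\xi_u|+\int\psi_\eps|\xi_u|\le K\eps\Lambda(\eps).
\end{equation}
Hence $D_u<\infty$. By Theorem~\ref{thm:zeros}(i) and \eqref{eq:trace}, the states $\Phi_u,\tilde\Phi_u$ are compatible.

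Put $\eps_k=2^{-k}$ and $v_u=m_u+\tilde m_u$. For an integer $L$, let $\tau$ be the infimum of the times $u\ge s$ at which $R(\Phi_u)+R(\tilde\Phi_u)>L$, or at which one of
\begin{equation}\label{eq:stop}
\begin{gathered}
 \int\psi_{\eps_k}|\xi_u|\le Lk\eps_k,\qquad |v_u(\ii\eps_k)|\le L(\sqrt c+\sqrt{\eps_k}),\\
 n_u(\eps_k)-n_u(2\eps_k)\ge\frac{\sqrt c}{8\eps_k}
\end{gathered}
\end{equation}
fails for some $k\ge L$. This is the d\'ebut of a progressive set, so it is a stopping time. Almost surely $\tau>t$ for all large $L$. Indeed, the three bounds follow respectively from \eqref{eq:xi}, from Cauchy's estimate in Proposition~\ref{prop:apriori}(ii)--(iii), and from \eqref{eq:count}.

\emph{Step 2: merging the small particles.} Take $\eps=\eps_k$ with $k\ge L$. Put $f(x)=\int_0^x\chi$ and $\Delta_i=f(y_i)-f(\tilde y_i)$, and define
\[
 Y=\sum_i|\Delta_i|=\int\chi|\xi|,\qquad
 X=\gamma-\tilde\gamma-\sum_i\Delta_i=\int\psi_\eps\xi.
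\]
Before $\tau$, only a fixed finite set of labels contributes to these sums.

We have $((x\chi)')^2\le C\chi$. For $|x|\le\eps$ this follows from $(\chi')^2\le2\|\chi''\|_\infty\chi$, and for $|x|\ge\eps$ from $\chi\ge1/2$. By \eqref{eq:particle} and Cauchy--Schwarz, $\dd[\Delta_i]\le C_L|\Delta_i|\,\dd u$. Le Gall's criterion states that a continuous semimartingale $\Delta$ with $\int\1_{\{\Delta>0\}}\Delta^{-1}\dd[\Delta]<\infty$ has no local time at zero \cite[Lemma~IX.3.3]{RY}. Apply it to both $\Delta_i$ and $-\Delta_i$. Tanaka's formula gives $\1_{\{\Delta_i=0\}}\dd\Delta_i=0$ and $\dd|\Delta_i|=s_i\,\dd\Delta_i$. Proposition~\ref{prop:particles}, Lemma~\ref{lem:kato} and \eqref{eq:gamma} now yield
\[
 \drift(Y)\le-2aY+\int E|\xi|-\mathcal I,\qquad \drift(X)=-2aX-\int E\xi.
\]
Since $|x\psi_\eps|\le C\eps$ and $|(x\psi_\eps)'|\le C\psi_\eps$,
\[
 \frac{\dd[X]}{\dd u}=2\alpha\sum_j\bigl(y_j\psi_\eps(y_j)-\tilde y_j\psi_\eps(\tilde y_j)\bigr)^2
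 \le C\eps\int\psi_\eps|\xi|\le C_Lk\eps^2.
\]

Set
\[
 Z^k=Y+\sqrt{X^2+\eps^3},\qquad \vartheta=\frac X{\sqrt{X^2+\eps^3}},\qquad
 \omega_l=\frac1{\eps_l}\min_\pm\int\psi_{\eps_l}\xi^\pm.
\]
Then $0\le\sqrt{X^2+\eps^3}-\vartheta X\le\eps^{3/2}$, so It\^o's formula gives
\begin{equation}\label{eq:Z}
 \drift(Z^k)+2aZ^k\le\int E\,(|\xi|-\vartheta\xi)-\mathcal I+C_Lk\sqrt\eps.
\end{equation}
The function $|\xi|-\vartheta\xi$ is nonnegative, and
\[
 \int\psi_\eps(|\xi|-\vartheta\xi)\le\int\psi_\eps|\xi|-|X|+\eps^{3/2}=2\eps\omega_k+\eps^{3/2}.
\]
By \eqref{eq:stop} we have $\omega_k\le Lk$. Lemma~\ref{lem:cutoff} and \eqref{eq:stop} therefore bound the integral in \eqref{eq:Z} by $C_L\sqrt c\,\omega_k+C_Lk\sqrt\eps$.

Next we bound $\mathcal I$ from below. If $L\le l\le k$ and $y_i\in(\eps_l,2\eps_l]$, then $\chi(y_i)\ge1/2$ and
\[
 \frac{y_i^2}{(y_i-x)^2}\ge\frac{\eps_l^2}{(\eps_l+|x|)^2}\ge\frac14\psi_{\eps_l}(x).
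\]
There are at least $\sqrt c/(8\eps_l)$ such particles. Thus, for almost every $u\in[s,\tau)$,
\begin{equation}\label{eq:key}
 \drift(Z^k)+2aZ^k\le C_L\sqrt c\,\omega_k-\frac{\sqrt c}{32}\sum_{l=L}^k\omega_l+C_Lk\sqrt{\eps_k}.
\end{equation}

\emph{Step 3: the flux vanishes.} Take $\mathscr A\in\mathscr F_s$ with $D_s$ bounded on $\mathscr A$, and put
\[
 \bar\omega_l=\E\Bigl[\1_{\mathscr A}\int_s^{t\wedge\tau}\ee^{2au}\omega_l(u)\,\dd u\Bigr]\le C_Ll.
\]
For fixed $k$ the right side of \eqref{eq:key} is bounded before $\tau$. Also $Z^k\ge0$ and $Z_s^k\le D_s+\eps_k^{3/2}$. A local supermartingale that is bounded below, with bounded initial value, is a supermartingale. Hence, as $k\to\infty$,
\begin{equation}\label{eq:hole}
\begin{aligned}
 &\E\bigl[\1_{\mathscr A}\ee^{2a(t\wedge\tau)}Z^k_{t\wedge\tau}\bigr]+\frac{\sqrt c}{32}\sum_{l=L}^k\bar\omega_l\\
 &\qquad\le\E\bigl[\1_{\mathscr A}\ee^{2as}D_s\bigr]+C_L\sqrt c\,\bar\omega_k+o(1).
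\end{aligned}
\end{equation}

We claim that $\liminf_k\sqrt c\,\bar\omega_k=0$. If not, then $c>0$ and $\sum_{l=L}^k\bar\omega_l$ grows at least linearly in $k$. By \eqref{eq:hole}, so does $\bar\omega_k$. The sum then grows at least quadratically, and by \eqref{eq:hole} again so does $\bar\omega_k$. This contradicts $\bar\omega_k\le C_Lk$.

Since $Z_t^k\ge\int(1-\psi_{\eps_k})|\xi_t|\to D_t$, Fatou's lemma along a suitable subsequence gives
\[
 \E\bigl[\1_{\mathscr A}\1_{\{\tau>t\}}\ee^{2at}D_t\bigr]\le\E\bigl[\1_{\mathscr A}\ee^{2as}D_s\bigr].
\]
Letting $L\to\infty$ proves \eqref{eq:contraction}.

\emph{Step 4: the initial time.} Suppose that $\Phi_0=\tilde\Phi_0$. By Proposition~\ref{prop:apriori}(i), the bound \eqref{eq:xi} holds uniformly for $u\in[0,1]$. For fixed $\eps$, the integral $\int_{|x|>\eps}|\xi_s|$ involves finitely many continuous coordinates, so it tends to zero as $s\downarrow0$. Hence $D_s\to0$ almost surely. By \eqref{eq:contraction} and Jensen's inequality,
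\[
 \E[1\wedge\ee^{2at}D_t]\le\E[1\wedge\ee^{2as}D_s]\longrightarrow0.
\]
So $D_t=0$ almost surely, and compatibility gives $\Phi_t=\tilde\Phi_t$. Path continuity completes the proof.
\end{proof}

\section{Existence and formal solutions}

\subsection{Finite systems and strong existence}

For $c_N\ge0$, consider the ordered system of $N$ particles
\begin{equation}\label{eq:finite}
 \dd x_i=\sqrt{2\alpha\Bigl(x_i^2+\frac{c_N}{N^2}\Bigr)}\,\dd B_i
 +\Bigl(\frac{2b}N-2ax_i+2\sum_{j\ne i}\frac{x_ix_j+c_N/N^2}{x_i-x_j}\Bigr)\dd t.
\end{equation}
Its solutions are required to have integrable drift and to spend zero time at collisions. For $\beta=2$ these systems include, after rescaling, the three models of \cite{AM}. The finite Hua--Pickrell system with $\beta\ge1$ is studied in \cite{AV}.

\begin{lem}\label{lem:finite}
System \eqref{eq:finite} has a global weak solution from every ordered starting point if $c_N>0$. If $c_N=0$ and $b\ge0$, it has a global positive weak solution from every strictly positive ordered starting point.
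\end{lem}

\begin{proof}
For $c_N>0$ substitute $x_i=N^{-1}\sqrt{c_N}\sinh u_i$. The noise becomes $\sqrt{2\alpha}\,\dd B_i$, the one-particle drift becomes bounded, and the pair interaction becomes
\[
 \coth\frac{u_i-u_j}2+\tanh\frac{u_i+u_j}2-2\tanh u_i=\frac2{u_i-u_j}+O(1).
\]
Girsanov's theorem applied to \eqref{eq:dbm} gives a solution.

For $c_N=0$ substitute $x_i=\ee^{u_i}$. We obtain \eqref{eq:dbm} with the additional drift $2b\ee^{-u_i}/N+O(1)$, so Girsanov's theorem gives a solution up to explosion. There is no explosion: the positive process $\sum_ix_i$ has drift $2b-2a\sum_ix_i$, while $\sum_iu_i$ dominates a Brownian motion with constant drift.
\end{proof}

The associated polynomials satisfy an equation with no singular terms, so we can pass to the limit.

\begin{lem}\label{lem:tight}
Let $\Phi_t^N(z)=\prod_{i=1}^N(1-x_i(t)z)$ for solutions of \eqref{eq:finite}. Suppose that $c_N\to c$ and that the deterministic initial states converge to $g\in\mathscr E$. Then $(\Phi^N)$ is tight in $C(\R_+;\mathscr E)$, and every limit point is a formal solution from $g$.
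\end{lem}

\begin{proof}
Write $P=\Phi_t^N$, $P_i=P/(1-x_iz)$ and $\Theta=z\partial_z$. As $P$ is affine in each $x_i$, It\^o's formula gives it the drift
\[
 -z^2P''-2azP'-2bz\Bigl(1-\frac\Theta N\Bigr)P
 -c_Nz^2\Bigl(1-\frac{\Theta+1}N\Bigr)\Bigl(1-\frac\Theta N\Bigr)P
\]
and the covariance density
\[
 2\alpha\mathcal Q_P(z,w)+2\alpha c_NN^{-2}zw\sum_iP_i(z)P_i(w).
\]
By \eqref{eq:growth}, these differ from $\mathcal LP$ and $2\alpha\mathcal Q_P$ by $o(1)$, uniformly for bounded $R(P)$, $z$ and $w$. Applying them to $R=2\phi_1^2-2\phi_2$ gives $\drift(R)\le C(1+R)$, with $C$ independent of $N$. Thus $\ee^{-Ct}(1+R)$ is a supermartingale, and
\[
 \mathbb P\Bigl(\sup_{t\le T}R(\Phi_t^N)\ge L\Bigr)\le C/L.
\]
Until $R$ reaches $L$, each Taylor coefficient has uniformly bounded drift and bracket density. Compactness of $\{R\le L\}$ gives tightness.

For $k\ge2$, a smooth compactly supported function of $(\phi_1,\dots,\phi_k)$ has compact support in $\mathscr E$. On such functions the generators converge uniformly to a bounded continuous limit. The martingale identities therefore pass to every limit point.
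\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is in Proposition~\ref{prop:contraction}. Approximate $g$ by real-rooted polynomials and take $c_N>0$ with $c_N\to c$. Lemmas~\ref{lem:finite} and~\ref{lem:tight}, with the Brownian representation of Section~\ref{sec:prelim}, give a weak solution from $g$. Weak existence and pathwise uniqueness imply strong existence and uniqueness in law, by the Yamada--Watanabe theorem for Polish path spaces \cite[Theorem~1.5]{Kurtz}. Under the hypotheses of (iii) we can instead use positive systems with $c_N=0$, whose limit stays in the closed set $\mathscr E_+$.

It remains to prove the Feller property. By \eqref{eq:growth} and \eqref{eq:coeff}, every solution satisfies $|\drift(R)|\le C(1+R)$ and $\dd[R]\le CR^2\,\dd t$. The argument of Lemma~\ref{lem:tight} thus applies to solutions from states $g_n\to g$. By uniqueness, the law depends continuously on the initial state. The martingale problem is well posed, so its solutions are Markov \cite[Theorem~4.4.2]{EK}. Finally, It\^o's formula gives
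\[
 \E\bigl[(1+R(\Phi_t))^{-1}\bigr]\le\ee^{Ct}(1+R(g))^{-1}.
\]
Hence the semigroup preserves $C_0(\mathscr E)$, and path continuity makes it strongly continuous.
\end{proof}

Uniqueness in law also identifies all the limit points in Lemma~\ref{lem:tight}.

\begin{cor}\label{cor:limit}
For every $\beta>0$, under the hypotheses of Lemma~\ref{lem:tight}, $\Phi^N$ converges in law in $C(\R_+;\mathscr E)$ to the solution of \eqref{eq:main} from $g$.
\end{cor}

\subsection{The equation determines its state space}

We finish by showing that a formal solution is entire at positive times. Positivity of its covariance then forces its zeros to be real.

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Let $\Phi$ be a formal solution from $g$. Steps 1--3 allow any $c\in\R$.

\emph{Step 1: positivity.} Define $p_k$ by $\log\Phi=-\sum_{k\ge1}p_kz^k/k$. Then
\[
 \mathcal Q_\Phi(z,w)=\Phi(z)\Phi(w)\sum_{k,l\ge1}p_{k+l}z^kw^l.
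\]
The bracket densities are continuous in time, so they form a nonnegative definite matrix at every time. Multiplication by $\Phi$ is an invertible triangular map. Hence $(p_{k+l}(t))_{k,l\ge1}$ is nonnegative definite for all $t$.

\emph{Step 2: moments.} Give $\phi_k$, and hence $p_k$, the weight $k$. By \eqref{eq:coeff}, the drift of a polynomial in the coefficients is a polynomial of no larger weight. Let $W_n$ be the sum of all monomials of weight at most $2n$ in the nonnegative quantities $p_1^2,p_2,p_4,\dots$, including the monomial $1$.

For odd $k$ we have $p_k^2\le p_k^-p_k^+$, where $p_k^\pm=p_{k\pm1}$ for $k\ge3$, $p_1^-=1$ and $p_1^+=p_1^2$. Take a monomial in the $p_k$ of weight at most $2n$, and replace its odd factors alternately by $p_k^+$ and $p_k^-$. The two ways of starting the alternation give two terms of $W_n$, whose product bounds the square of the monomial. The monomial is therefore at most $W_n$ in modulus.

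It follows that $\drift(W_n)\le C_nW_n$ and $\E[W_n(t)]\le\ee^{C_nt}W_n(0)$. So all polynomials in the coefficients have locally bounded moments, and their martingale parts are true martingales.

\emph{Step 3: smoothing.} Put
\[
 u_{kl}(t)=\E[\phi_k(t)\phi_l(t)],\qquad \bar u_n=\max_{k+l=n}2^{|k-l|}|u_{kl}|,
\]
with $\bar u_0=1$ and $\bar u_{-1}=0$. For $k\ge l$ and $k+l=n$, \eqref{eq:coeff} gives
\begin{align*}
 \dot u_{kl}={}&-\bigl(k^2+l^2+(2a-1)n-2\alpha l\bigr)u_{kl}-2\alpha\sum_{r=1}^l(k-l+2r)u_{k+r,l-r}\\
 &-2b(u_{k-1,l}+u_{k,l-1})-c(u_{k-2,l}+u_{k,l-2}).
\end{align*}
Here $k^2+l^2\ge n^2/2$, $k-l+2r\le n$ and $2^{k-l}|u_{k+r,l-r}|\le4^{-r}\bar u_n$. Hence $\bar u_n$ is locally Lipschitz and, almost everywhere,
\[
 \frac{\dd\bar u_n}{\dd t}\le\Bigl(Cn-\frac{n^2}2\Bigr)\bar u_n+C(\bar u_{n-1}+\bar u_{n-2}).
\]
Since $g$ has positive radius of convergence, $\bar u_n(0)\le A_0^n$ for some $A_0\ge1$. Given $\lambda,T>0$, put
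\[
 \lambda'=\max_{n\ge0}\bigl((\lambda+C)n-n^2/2\bigr)+2C\ee^{2\lambda T}.
\]
Induction on $n$ gives $\bar u_n(t)\le A_0^n\ee^{\lambda't-\lambda nt}$ on $[0,T]$. We have $\E[\phi_k(t)^2]\le\bar u_{2k}(t)$, and $\lambda$ is arbitrary. So for each $t>0$ the series $\Phi_t$ is almost surely entire.

\emph{Step 4: conclusion.} Fix $t>0$. By Step 1 and Hamburger's theorem, $p_{k+2}=\int y^k\,\nu(\dd y)$ for all $k\ge0$, for some finite positive measure $\nu$. The $p_k$ grow at most exponentially, so $\nu$ has compact support. Thus
\[
 -\frac{\Phi_t'(z)}{\Phi_t(z)}=p_1+\int\frac z{1-yz}\,\nu(\dd y).
\]
The right side is holomorphic off $\R$, so $\Phi_t$ has only real zeros. The left side is meromorphic, with residues equal to minus the multiplicities. Stieltjes inversion gives $\nu=q\delta_0+\sum_jy_j^2\delta_{y_j}$, where $q\ge0$ and the $y_j$ are the reciprocal zeros. Integrating in $z$ shows that $\Phi_t\in\mathscr E$.

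This holds almost surely for all rational $t>0$. The process $R=p_1^2+p_2$ is locally bounded, and the sets $\{R\le L\}\subset\mathscr E$ are compact. Continuity of the coefficients therefore gives $\Phi\in C(\R_+;\mathscr E)$, and in particular $g\in\mathscr E$. For $c\ge0$, Section~\ref{sec:prelim} and Theorem~\ref{thm:main} identify the law of $\Phi$, and Theorem~\ref{thm:main} gives existence from every $g\in\mathscr E$.

Finally, let $c<0$ and $g=1$. By \eqref{eq:coeff} and Step 2, $p_2=\phi_1^2-2\phi_2$ satisfies $\E[p_2(t)]=2ct+o(t)$ as $t\downarrow0$. This contradicts $p_2\ge0$.
\end{proof}

\end{document}
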